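\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\les}{\lesssim}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Analytic bounds for the Mach limit]{A short proof of uniform analytic bounds for the Mach limit on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-isentropic Euler equations outside a compact obstacle with analytic boundary. Jang, Kukavica, and Li showed that solutions with analytic data stay bounded in an analytic norm for a time that does not depend on the Mach number. We give a short proof of this theorem, which also constructs the solution and uses no Sobolev theory of the equations. It rests on one a~priori inequality in a weighted supremum norm and on Taylor expansion in time. We then deduce the Mach limit in the analytic norm on bounded sets, and show that it holds on the whole domain exactly when the data are well-prepared.
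\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

A compressible flow with a small Mach number $\epsilon$ is expected to be nearly incompressible. To justify this, one has to bound the solutions uniformly in $\epsilon$ and then dispose of the fast acoustic waves. The theory began with Ebin \cite{E} and Klainerman and Majda \cite{KM}. For non-isentropic flows, Schochet \cite{S} treated well-prepared data in a bounded domain. General data were treated by M\'etivier and Schochet \cite{MS} in the whole space and by Alazard \cite{A} in domains with boundary. These works are set in Sobolev spaces. Uniform analytic bounds are due to Jang, Kukavica, and Li, first in $\mathbb R^3$ \cite{JKL1} and then in exterior domains \cite{JKL2}; see also \cite{LT} for isentropic flows.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{JKL2}, stated below as Theorem~\ref{T1}. The original argument starts from Alazard's uniform $H^5$ bound. It combines commutator estimates for transport equations in two analytic norms and their dissipative counterparts, Komatsu's bounds on iterated commutators, and a derivative reduction over five ranges of indices. Several further steps are adapted from \cite{JKL1}. Three observations allow us to avoid most of this.

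First, we take a supremum over time and over all derivatives, with the weight $e^{-Knt}$ at order $n$. In such a norm, integration in time gains one derivative and a factor $1/K$. Every term without the factor $1/\epsilon$, including the convection, is then a source term, and the entropy and the vorticity are estimated by the fundamental theorem of calculus. Second, we let the time, tangential, and Cartesian derivatives act in arbitrary order. A commutator then produces only terms already present in the norm, and it never has to be iterated. Third, we continue the solution by its Taylor series in time. A step of length comparable to $\epsilon$ costs half of the analyticity radius, and the a~priori estimate restores the radius by a discrete induction. This gives existence, and it shows that the norms being estimated are finite. Beyond calculus and Sobolev inequalities, the proof uses the classical Cauchy--Kovalevskaya theorem, the $H^1$ div-curl inequality, and classical properties of one harmonic function.

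Several ingredients are borrowed. The recovery of the solution from its $\epsilon\partial_t$ derivatives, the entropy, and a modified vorticity follows \cite{S,MS,A,JKL1}. Global tangential fields, with different radii in different directions, come from \cite{Ko,CKV,JKL2}; see \cite{KX} for a recent application. Our fields are given by the formula in \cite{JKL2}, with a simpler defining function. Paying for a lost derivative with a shrinking radius is the usual Cauchy--Kovalevskaya mechanism \cite{N}, applied to the incompressible Euler equations with a boundary in \cite{KOS,KO}. Factorial weights with a polynomial correction are a standard device; cf.~\cite{L,AM}. Our method is specific to the analytic class and does not give the Gevrey extension remarked on in \cite{JKL2}.

Section~\ref{sec2} contains the setting. In Section~\ref{sec3}, we state the results and derive Theorem~\ref{T1} from the a~priori estimate, Lemma~\ref{Lmain}. This lemma is proven in Sections~\ref{sec4}--\ref{sec7}. Section~\ref{sec8} addresses the limit $\epsilon\to0$.

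\section{The setting and notation}\label{sec2}

Let $\Omega\subseteq\mathbb R^3$ be an exterior domain lying on one side of its compact analytic boundary, and let $\nu$ be the outward unit normal. With $u=(p,v)$ and $U=(u,S)$, the symmetrized Euler system \cite{MS,A} reads
\begin{align}
&E(S,\epsilon u)(\partial_tu+v\cdot\nabla u)+\epsilon^{-1}Lu=0,\label{equ}\\
&\partial_tS+v\cdot\nabla S=0,\label{eqS}\\
&v\cdot\nu|_{\partial\Omega}=0,\label{bc}
\end{align}
where $\epsilon\in(0,1]$, $Lu=(\dive v,\nabla p)$, and $E=\operatorname{diag}(a,r,r,r)$. The functions $a$ and $r$ are entire, and positive for real arguments. We do not need the product form $f(S)g(\epsilon u)$ assumed in \cite{JKL2}. The dependence of $U$ on $\epsilon$ is displayed only when we pass to the limit.

The initial datum $U_0$, which may depend on $\epsilon$, satisfies
\begin{equation}\label{data}
\norm{U_0}_{X(\tau_0,\Omega)}\leq M_0,\qquad\text{where}\quad
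\norm{f}_{X(\delta,G)}=\sum_{j=0}^\infty\frac{\delta^{(j-3)_+}}{(j-3)!}\norm{\partial_x^jf}_{L^2(G)},
\end{equation}
with fixed $M_0,\tau_0>0$. Here $n!=1$ for $n<0$, and the norm of $\partial_x^jf$ is summed over all derivatives of order $j$. Differentiating \eqref{equ}--\eqref{eqS} determines each $\partial_t^iU(0)$ in terms of $U_0$. We call the resulting power series in $t$ the \emph{formal solution}. The \emph{compatibility conditions of all orders} require that $\nu\cdot\partial_t^iv(0)=0$ on $\partial\Omega$ for all $i\in\mathbb N_0$.

A function is \emph{smooth on $[0,t_1]$} if it lies in $C^\infty([0,t_1],H^k(\Omega))$ for every $k$. When $t_1=0$, this means a formal power series in $t$ with coefficients in every $H^k(\Omega)$. A function $c(x)$ is \emph{uniformly analytic} if $\norm{\partial^\alpha c}_{L^\infty(\Omega)}\leq R^{|\alpha|+1}|\alpha|!$ for some $R$ and all $\alpha$. Equivalently, its Taylor series at the points of $\bar\Omega$ converge and are uniformly bounded on complex balls of a fixed radius.

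By \eqref{data} and the Sobolev inequality,
\begin{equation}\label{data2}
\norm{\partial^\alpha U_0}_{L^2}+\norm{\partial^\alpha U_0}_{L^\infty}\leq R^{|\alpha|+1}|\alpha|!,\qquad\alpha\in\mathbb N_0^3,
\end{equation}
with $R$ independent of $\epsilon$. Hence the initial coefficients
\[
E_*=E(S_0,\epsilon u_0),\qquad r_*=r(S_0,\epsilon u_0),
\]
as well as $1/r_*$ and $\nabla r_*$, are uniformly analytic with constants independent of $\epsilon$.

Unless stated otherwise, $C$ and the constants implicit in $\les$ and $\sim$ depend only on $\Omega$, $E$, $M_0$, and $\tau_0$.

\section{Tangential vector fields and the main results}\label{sec3}

\subsection{Analytic vector fields}
Let $\psi$ be the harmonic function in $\Omega$ which vanishes on $\partial\Omega$ and tends to $1$ at infinity. Set
\[
N=\nabla\psi,\qquad\TT=(T_1,T_2,T_3)=N\times\nabla.
\]

\begin{Lemma}\label{Lfields}
The field $N$ is uniformly analytic, the fields $T_j$ are tangent to $\partial\Omega$, and every vector field $V\in H^1(\Omega)$ satisfies
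\begin{align}
\norm{\nabla V}_{L^2}&\les\norm{\dive V}_{L^2}+\norm{\curl V}_{L^2}+\norm{V}_{L^2}+\norm{N\cdot V}_{H^{1/2}(\partial\Omega)},\label{dc1}\\
\norm{\nabla V}_{L^2}&\les\norm{\dive V}_{L^2}+\norm{\curl V}_{L^2}+\norm{V}_{L^2}+\norm{\TT V}_{L^2}.\label{dc2}
\end{align}
\end{Lemma}

\begin{proof}
A harmonic function vanishing on an analytic boundary is analytic up to that boundary \cite{MN}. Thus $N$ is uniformly analytic, by compactness near $\partial\Omega$ and by the interior estimates for the bounded harmonic function $\psi$ elsewhere. By Hopf's lemma, $N$ is a nonvanishing multiple of $\nu$ on $\partial\Omega$, so $\TT$ is tangential.

The inequality \eqref{dc1}, with $\nu$ in place of $N$, is the classical div-curl estimate \cite{BoB}. It passes from bounded to exterior domains by a cutoff and Plancherel's theorem.

For \eqref{dc2}, consider a point where $N\neq0$. If $\TT V=0$ there, then $\partial_iV=N_i\xi$ for some $\xi\in\mathbb R^3$, whence $\dive V=N\cdot\xi$ and $\curl V=N\times\xi$. The linear map $\nabla V\mapsto(\dive V,\curl V,\TT V)$ is therefore injective. This gives $|\nabla V|\les|\dive V|+|\curl V|+|\TT V|$ on a compact collar of $\partial\Omega$. Outside the collar, apply \eqref{dc1} to $\chi V$, where $\chi$ vanishes near $\partial\Omega$ and equals $1$ off the collar.
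\end{proof}

The next statement converts bounds on Cartesian derivatives to bounds on products of vector fields.

\begin{Lemma}\label{Lwords}
Let $Y_1,\ldots,Y_n$ be taken from a fixed finite family of vector fields with uniformly analytic coefficients, and let $q\in\{2,\infty\}$ and $i\in\mathbb N_0$. If
$\norm{\partial^\alpha f}_{L^q}\leq\Lambda R^{|\alpha|}(|\alpha|+i)!$ for all $\alpha$, then
\[
\norm{Y_1\cdots Y_nf}_{L^q}\leq\Lambda R_1^n(n+i)!,
\]
where $R_1$ depends only on $R$ and the family.
\end{Lemma}

\begin{proof}
Increase $R$ so that each coefficient $b$ satisfies $|\partial^\beta b|\leq R(R/2)^{|\beta|}|\beta|!$. For $|\alpha|=j$, the Leibniz rule gives
\[
\norm{\partial^\alpha Y_nf}_{L^q}\leq3\Lambda R^{j+2}\sum_{l=0}^j2^{-l}\frac{j!}{(j-l)!}(j-l+i+1)!\leq6R^2\Lambda R^j(j+i+1)!.
\]
Thus $Y_nf$ satisfies the hypothesis with $(6R^2\Lambda,i+1)$ in place of $(\Lambda,i)$, and we iterate.
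\end{proof}

\subsection{Main results}
The norm introduced in \cite{JKL2} is
\[
\norm{f}_{A(\tau)}=\sum_{(j,k,i)\in\mathbb N_0^3}\frac{\kappa^{(j-1)_+}\bar\kappa^k\tau^{(j+k+i-3)_+}}{(j+k+i-3)!}\norm{\partial_x^j\TT^k(\epsilon\partial_t)^if}_{L^2},
\]
where the $L^2$ norms are summed over all products of $j$ fields $\partial_l$ and $k$ fields $T_l$. In this definition, $\TT$ may be replaced by any fixed triple of vector fields with uniformly analytic coefficients, such as the one in \cite{JKL2}. The constants $\tau_1$ and $M_1$ below then depend on the triple.

\begin{Theorem}\label{T1}
There exist $\epsilon_0,T_0,\tau_1,M_1>0$, depending only on $\Omega$, $E$, $M_0$, and $\tau_0$, with the following property. If $0<\epsilon\leq\epsilon_0$ and $U_0$ satisfies \eqref{data} and the compatibility conditions of all orders, then \eqref{equ}--\eqref{bc} has a unique smooth solution on $[0,T_0]$ with datum $U_0$, and
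\[
\norm{U(t)}_{A(\tau)}\leq M_1,\qquad t\in[0,T_0],\quad\tau\in(0,\tau_1],\quad\kappa,\bar\kappa\in(0,1].
\]
\end{Theorem}

Taking $\tau=\tau_1-Kt$, with any $K\geq1$ and $t\leq\min\{T_0,\tau_1/2K\}$, we obtain \cite[Theorem~3.3]{JKL2}. The proof also covers a bounded analytic domain, if $\psi$ is chosen to solve $-\Delta\psi=1$ with $\psi|_{\partial\Omega}=0$.

For the limit $\epsilon\to0$, assume that for some $\zeta>0$, uniformly in $\epsilon$,
\begin{equation}\label{conv}
(v_0^\epsilon,S_0^\epsilon)\to(\bar v_0,\bar S_0)\text{ in }H^3(\Omega),\qquad|S_0^\epsilon|\les|x|^{-1-\zeta},\qquad|\nabla S_0^\epsilon|\les|x|^{-2-\zeta}.
\end{equation}
Let $w_0\in L^2(\Omega)$ be the divergence-free field, tangent to $\partial\Omega$, for which $r(\bar S_0,0)(\bar v_0-w_0)$ is a gradient. Write $U^{\inc}=(0,v^{\inc},S^{\inc})$, where $(v^{\inc},S^{\inc})$ is the Sobolev solution of
\begin{equation}\label{inc}
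r(S,0)(\partial_tv+v\cdot\nabla v)+\nabla\pi=0,\qquad\dive v=0,\qquad\partial_tS+v\cdot\nabla S=0
\end{equation}
with \eqref{bc}, $\nabla\pi\in L^2$, and the datum $(w_0,\bar S_0)$. Denote $\Omega_\rho=\{x\in\Omega:|x|<\rho\}$.

\begin{Theorem}\label{T2}
Let $U^\epsilon$ be as in Theorem~\ref{T1}, and assume \eqref{conv}. Suppose that $a$ and $r$ are functions of $(S,\epsilon p)$, as they are for the Euler equations. Then there is $\delta\in(0,\tau_0]$ such that $U^{\inc}\in L^\infty([0,T_0],X(\delta,\Omega))$ and, as $\epsilon\to0$,
\begin{enumerate}
\item[(i)] $U^\epsilon\to U^{\inc}$ in $L^2([0,T_0],X(\delta,\Omega_\rho))$ for every $\rho<\infty$;
\item[(ii)] $U^\epsilon\to U^{\inc}$ in $L^2([0,T_0],X(\delta,\Omega))$ if and only if $\dive\bar v_0=0$ and $p_0^\epsilon\to0$ in $L^2(\Omega)$.
\end{enumerate}
\end{Theorem}

This differs from \cite[Theorem~3.4]{JKL2}, where convergence on all of $\Omega$ is asserted without the condition in (ii). It is deduced there from convergence in $L^2([0,T_0]\times\Omega)$, quoted from \cite{A}. We reprove that implication in Lemma~\ref{Lup}. However, the convergence in \cite{A} is local in space, since acoustic energy escapes to infinity without being dissipated. Part (ii) shows that the localization cannot be removed for any ill-prepared family.

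\subsection{The main lemma}
For a small parameter $\mu\in(0,1]$, we call the seven operators
\[
Z_0=\mu\epsilon\partial_t,\qquad\mu^2T_1,\ \mu^2T_2,\ \mu^2T_3,\qquad\mu^3\partial_1,\ \mu^3\partial_2,\ \mu^3\partial_3
\]
\emph{letters}. A \emph{word} $W$ of length $|W|=n\geq0$ is a product of $n$ letters in any order. Note that $Z_0$ commutes with every letter. Given $K\geq1$, $t_1\in[0,1/K]$, and $J\in\mathbb N_0\cup\{\infty\}$, put
\[
\lambda_n(t)=e^{Knt}\,2^{(n-J)_+},\qquad B_{n,m}(t)=\frac{n!\,\lambda_n(t)}{(n+1)^m},
\]
and for $f$ smooth on $[0,t_1]$ define
\begin{equation}\label{norm}
\norm{f}_m=\norm{f}_{m,J}=\sup_{0\leq t\leq t_1}\ \sup_W\frac{\norm{Wf(t)}_{L^2}}{B_{|W|,m}(t)},\qquad m=3,4,5.
\end{equation}
We write $\norm{f}_m^\circ$ for the same supremum restricted to $t=0$. The radius corresponding to $J=0$ is half of the one corresponding to $J=\infty$, and
\begin{equation}\label{ladder}
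\norm{f}_{m,J+1}\leq2\norm{f}_{m,J},\qquad\norm{f}_{m,\infty}=\sup_{J\in\mathbb N_0}\norm{f}_{m,J}.
\end{equation}

\begin{Lemma}\label{Lmain}
There exist $\mu,\epsilon_0\in(0,1]$ and $M,K\geq1$, depending only on $\Omega$, $E$, $M_0$, and $\tau_0$, such that the following holds for $\epsilon\leq\epsilon_0$ and $U_0$ as in Theorem~\ref{T1}. The formal solution satisfies $\norm{U}^\circ_{5,\infty}\leq M$, and every smooth solution on $[0,t_1]\subseteq[0,1/K]$ with datum $U_0$ satisfies
\begin{equation}\label{boot}
\norm{U}_{5,J}\leq2M\quad\Longrightarrow\quad\norm{U}_{5,J}\leq M,\qquad J\in\mathbb N_0.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $T_0=1/K$. Suppose that $U$ is a smooth solution on $[0,t_1]$, where $t_1<T_0$, with $\norm{U}_{5,\infty}\leq M$. For $t_1=0$, the formal solution qualifies, by Lemma~\ref{Lmain} and the compatibility conditions. Extend $U$ by
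\[
U(t_1+\mu\epsilon s)=\sum_{i=0}^\infty\frac{s^i}{i!}Z_0^iU(t_1),\qquad0\leq s\leq\frac16.
\]
Since $se^{Kt_1}\leq1/2$, for a word of length $n$ we have
\begin{equation}\label{taylor}
\norm{WU(t_1+\mu\epsilon s)}_{L^2}\leq\frac{Me^{Knt_1}}{(n+1)^5}\sum_{i=0}^\infty\frac{(n+i)!}{2^i\,i!}=2M\,\frac{n!\,2^ne^{Knt_1}}{(n+1)^5}.
\end{equation}
In particular, the series converges in every $H^k$, and the extended function is smooth. The left sides of \eqref{equ}--\eqref{bc}, evaluated on the series, are analytic in $s$ and vanish to infinite order at $s=0$. Hence they vanish identically.

We thus have a smooth solution on $[0,t_2]$, where $t_2=\min\{t_1+\mu\epsilon/6,T_0\}$, and \eqref{taylor} shows that $\norm{U}_{5,0}\leq2M$ on this interval. Alternating \eqref{boot} and \eqref{ladder}, we get $\norm{U}_{5,J}\leq M$ for $J=0,1,2,\ldots$, and so $\norm{U}_{5,\infty}\leq M$ on $[0,t_2]$. Finitely many such steps reach $T_0$. Uniqueness follows from the usual $L^2$ estimate for the difference of two solutions, in which the boundary terms vanish by \eqref{bc}.

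On $[0,T_0]$ we now have $\norm{\partial^\alpha(\epsilon\partial_t)^iU}_{L^2}\leq M(e\mu^{-3})^{|\alpha|+i}(|\alpha|+i)!$. By Lemma~\ref{Lwords}, there is $R_2\geq1$, independent of $\epsilon$, such that
\begin{equation}\label{final}
\norm{\partial_x^j\TT^k(\epsilon\partial_t)^iU(t)}_{L^2}\leq MR_2^n\,n!,\qquad n=j+k+i.
\end{equation}
Therefore $\norm{U(t)}_{A(\tau)}\leq M\sum_n(n+1)^5R_2^n\tau^{(n-3)_+}$, and we take $\tau_1=1/(2R_2)$.
\end{proof}

In the proof of Lemma~\ref{Lmain}, $C_\mu$ denotes a constant which may also depend on $\mu$. No constant depends on $\epsilon$, $K$, $J$, or $t_1$. We choose $\mu$ first, then $M$, and finally $K$ and $\epsilon_0$.

\section{Product and commutator estimates}\label{sec4}

Since $Kt\leq1$, we have $\lambda_n\leq\lambda_{n+1}\leq6\lambda_n$. Also, $\lambda_l\lambda_{n-l}\leq\lambda_n$. For $0\leq m\leq5$, it follows that
\begin{equation}\label{weights}
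B_{n+1,m+1}\sim B_{n,m},\qquad\binom nl\,l!\,B_{n-l,m}\leq(l+1)^5B_{n,m},
\end{equation}
where we used $n+1\leq(l+1)(n-l+1)$. Integrating the exponential, or using $t\leq1/K$ if $n=0$, we get
\begin{equation}\label{gain}
\int_0^tB_{n,m}(t')\,dt'\leq\frac2KB_{n,m+1}(t).
\end{equation}
Consequently, for $m=3,4$ and every letter $Z$,
\begin{equation}\label{basic}
\norm{Zf}_m\les\norm{f}_{m+1},\qquad\norm{f}_{m+1}\leq\norm{f}^\circ_{m+1}+\frac2K\norm{\partial_tf}_m.
\end{equation}

The letters are derivations. Thus, for $|W|=n$, the function $W(fg)$ is the sum of $W'f\,W''g$ over the splittings of $W$ into two complementary subwords, and $\binom nl$ of these have $|W'|=l$.

\begin{Lemma}\label{Lprod}
For $m=4,5$, we have
\begin{equation}\label{prod}
\sum_{l=0}^n\binom nl\max_{|W'|=l,\ |W''|=n-l}\norm{W'f\,W''g}_{L^2}\leq C_\mu B_{n,m}\norm f_m\norm g_m.
\end{equation}
In particular, $\norm{fg}_m\leq C_\mu\norm f_m\norm g_m$. If $\Phi(y)=\sum_\gamma c_\gamma y^\gamma$ is entire, then
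\begin{equation}\label{comp}
\norm{\Phi(f)g}_m\leq\sum_\gamma|c_\gamma|(C_\mu\norm f_m)^{|\gamma|}\,\norm g_m.
\end{equation}
\end{Lemma}

\begin{proof}
By symmetry, it suffices to sum over $l\leq n/2$. The Sobolev inequality and \eqref{weights} give
\begin{equation}\label{sob}
\norm{W'f}_{L^\infty}\les\norm{W'f}_{H^2}\leq C_\mu B_{l,2}\norm f_4,
\end{equation}
while $\binom nlB_{l,2}B_{n-l,m}\leq2^m(l+1)^{-2}B_{n,m}$. Summing in $l$ proves \eqref{prod}. Applying the product estimate to each monomial gives \eqref{comp}.
\end{proof}

For fixed analytic coefficients, we keep track of the powers of $\mu$.

\begin{Lemma}\label{Lcomm}
Let $c(x)$ be uniformly analytic, let $\mu$ be sufficiently small, and let $|W|=|W'|+|W''|=n$. Then
\begin{align}
\norm{cf}_4&\les\norm f_4,\label{mult}\\
\norm{[W,c]f}_{H^1}&\les\mu^{-1}B_{n,4}\norm f_5,\label{com1}\\
\norm{[\partial_i,W']W''f}_{L^2}&\les\mu^{-1}B_{n,4}\norm f_5.\label{com2}
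\end{align}
The constants and the threshold for $\mu$ depend on $c$ only through its analyticity constant.
\end{Lemma}

\begin{proof}
Since $Z_0c=0$, Lemma~\ref{Lwords} shows that a word of length $l$ applied to $c$ has $W^{1,\infty}$ norm at most $C(C\mu^2)^l\,l!$. For small $\mu$, \eqref{weights} yields
\begin{equation}\label{geom}
\sum_{l=l_0}^n\binom nl(C\mu^2)^l\,l!\,B_{n-l,m}\les\mu^{2l_0}B_{n,m},\qquad l_0=0,1.
\end{equation}
The Leibniz rule and the case $l_0=0$ give \eqref{mult}. A word of length $n-l$ applied to $f$ has $H^1$ norm at most $C\mu^{-3}B_{n-l,4}\norm f_5$, so the case $l_0=1$ gives \eqref{com1}.

The only letters not commuting with $\partial_i$ are the $\mu^2T_j$, and $[\partial_i,\mu^2T_j]=\mu^{-1}b\cdot\mu^3\nabla$ with $b$ uniformly analytic. Hence $[\partial_i,W']W''f$ is a sum of at most $n$ terms
\[
\mu^{-1}W_1(b\cdot\mu^3\nabla W_2f),\qquad|W_1|+|W_2|=n-1.
\]
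If $l$ letters of $W_1$ fall on $b$, then what acts on $f$ is a word of length $n-l$. By \eqref{geom}, each term is thus bounded in $L^2$ by $C\mu^{-1}B_{n,5}\norm f_5$. Since $nB_{n,5}\leq B_{n,4}$, we obtain \eqref{com2}.
\end{proof}

\section{Derivative reduction}\label{sec5}

Denote the part of $\norm u_5$ containing only time derivatives by
\[
[u]=\sup_{0\leq t\leq t_1}\ \sup_{n\geq0}\frac{\norm{Z_0^nu(t)}_{L^2}}{B_{n,5}(t)}.
\]
The following linear estimate recovers the remaining derivatives.

\begin{Lemma}\label{Lred}
If $\mu$ is sufficiently small, then every smooth $u=(p,v)$ with \eqref{bc} and $\norm u_5<\infty$ satisfies
\begin{equation}\label{red}
\norm u_5\leq2[u]+\norm{E_*\epsilon\partial_tu+Lu}_4+\norm{\curl(r_*v)}_4.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Gamma=\norm{Lu}_4+\norm{\curl v}_4+\mu^{-1}\norm u_5$. By \eqref{com2}, every word $W$ of length $n$ satisfies
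\begin{equation}\label{LW}
\norm{\nabla Wp}_{L^2}+\norm{\dive Wv}_{L^2}+\norm{\curl Wv}_{L^2}+\norm{Wv}_{L^2}\les B_{n,4}\Gamma.
\end{equation}
We claim that every word $\widetilde W\neq Z_0^{n+1}$ of length $n+1$ satisfies
\begin{equation}\label{claim}
\norm{\widetilde Wu}_{L^2}\les\mu^2B_{n,4}\Gamma.
\end{equation}

\emph{Tangential words.} If no letter $\mu^3\partial_i$ occurs, then $\widetilde W=\mu^2T_jW$, where all letters of $W$ are tangent to the boundary. On $\partial\Omega$ we have $W(N\cdot v)=0$, that is, $N\cdot Wv=-\sum_i[W,N_i]v_i$. The trace theorem and \eqref{com1} give $\norm{N\cdot Wv}_{H^{1/2}(\partial\Omega)}\les B_{n,4}\Gamma$. By \eqref{dc1} and \eqref{LW}, we get $\norm{\nabla Wu}_{L^2}\les B_{n,4}\Gamma$, and \eqref{claim} follows.

\emph{Other words.} If $\widetilde W=W'\mu^3\partial_iW''$, set $W=W'W''$ and write
\[
\widetilde Wu=\mu^3\partial_iWu-\mu^3[\partial_i,W']W''u.
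\]
The last term is bounded by \eqref{com2}. Since each $\mu^2T_jW$ is a word,
\[
\norm{\TT Wv}_{L^2}\les\mu^{-2}B_{n+1,5}\norm u_5\les\mu^{-1}B_{n,4}\Gamma.
\]
Thus \eqref{dc2} and \eqref{LW} give $\norm{\nabla Wu}_{L^2}\les\mu^{-1}B_{n,4}\Gamma$, and \eqref{claim} follows again.

Since $B_{n,4}\sim B_{n+1,5}$, we have shown that $\norm u_5\leq[u]+C\mu^2\Gamma$. Now use $\epsilon\partial_t=\mu^{-1}Z_0$ and $r_*\curl v=\curl(r_*v)-\nabla r_*\times v$. By \eqref{mult} and \eqref{basic},
\[
\Gamma\les\norm{E_*\epsilon\partial_tu+Lu}_4+\norm{\curl(r_*v)}_4+\mu^{-1}\norm u_5.
\]
For small $\mu$, the resulting term $C\mu\norm u_5$ is absorbed, and we obtain \eqref{red}.
\end{proof}

\section{Analytic estimate of the initial data}\label{sec6}

\begin{Lemma}\label{Linit}
If $\mu$ is sufficiently small, then the formal solution satisfies $\norm U^\circ_{5,\infty}\les1$.
\end{Lemma}

\begin{proof}
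We use Cauchy's method of majorants. In the time $s=t/\epsilon$, the equations \eqref{equ}--\eqref{eqS} take the form $\partial_sU=\sum_j\mathcal A_j(\epsilon,U)\partial_jU$, with $\mathcal A_j$ real-analytic on $\mathbb R\times\mathbb R^5$. Increase $R$ in \eqref{data2} so that the entries of $\partial_U^\gamma\mathcal A_j(\epsilon,U_0(x))$ are bounded by $R^{|\gamma|+1}|\gamma|!$ for all $\gamma$, $x$, and $\epsilon\leq1$. By \eqref{data2}, the function
\[
h(x)=\sup_\alpha\frac{|\partial^\alpha U_0(x)|}{(2R)^{|\alpha|+1}|\alpha|!}
\]
satisfies $h\leq1$ and $\norm h_{L^2}\leq\sum_\alpha2^{-|\alpha|-1}=4$. By the Cauchy--Kovalevskaya theorem, the problem
\[
\partial_sV_k=\frac{R\sum_{j,l}\partial_jV_l}{1-R(V_1+\cdots+V_5)},\qquad V_k(0,y)=\frac{2R}{1-2R(y_1+y_2+y_3)}-2R,
\]
where $1\leq k\leq5$, has a solution analytic near the origin. It depends only on $R$.

Let $|\alpha|+i\geq1$. Each component of $\partial^\alpha\partial_s^iU(0,x)$ is a universal polynomial, with nonnegative coefficients, in the entries of $\partial_U^\gamma\mathcal A_j(\epsilon,U_0(x))$ and of $\partial^\beta U_0(x)$, $|\beta|\geq1$. Every monomial contains at least one factor of the second kind. The same polynomial computes $\partial^\alpha\partial_s^iV(0,0)$. Comparing the factors and using $h\leq1$, we get
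\[
|\partial^\alpha(\epsilon\partial_t)^iU(0,x)|\leq h(x)\,|\partial^\alpha\partial_s^iV(0,0)|\leq h(x)\,C^{|\alpha|+i+1}(|\alpha|+i)!.
\]
We take the $L^2$ norm, recall that $\norm{U_0}_{L^2}\les1$, and apply Lemma~\ref{Lwords}. This gives $\norm{WU(0)}_{L^2}\les(C\mu)^nn!$ for $|W|=n$, and it suffices to take $C\mu\leq1/2$.
\end{proof}

\section{Entropy and velocity estimates}\label{sec7}

Fix $\mu$ so that Lemmas~\ref{Lred} and~\ref{Linit} hold. Let $U$ be a smooth solution on $[0,t_1]\subseteq[0,1/K]$ with $\norm U_5\leq2M$, where $M$ is still to be chosen. We write $Q$ for constants which may depend on $\mu$ and $M$, and set
\[
\theta=\epsilon+K^{-1}.
\]

\subsection{The entropy and the coefficients}
Let $F=-Ev\cdot\nabla u$, so that \eqref{equ} reads $E\partial_tu+\epsilon^{-1}Lu=F$. Writing $E=E(S,y)$, we have
\[
\partial_tS=-v\cdot\nabla S,\qquad\partial_tE=\partial_SE\,\partial_tS+\partial_yE\cdot\epsilon\partial_tu.
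\]
Since $\partial_j$ and $\epsilon\partial_t$ are fixed multiples of letters, \eqref{basic} and Lemma~\ref{Lprod} give
\begin{equation}\label{slow}
\norm{\epsilon\partial_tu}_4+\norm F_4+\norm{\partial_tS}_4+\norm{\partial_tE}_4\leq Q.
\end{equation}
A word without $Z_0$, applied to $E-E_*$, gives zero at $t=0$. Any other word has the form $WZ_0$, and $WZ_0(E-E_*)=\mu\epsilon W\partial_tE$. Thus $\norm{E-E_*}_5^\circ\leq\epsilon Q$. By \eqref{basic}, \eqref{slow}, and Lemma~\ref{Linit},
\begin{equation}\label{SE}
\norm S_5\leq C+\theta Q,\qquad\norm{E-E_*}_5\leq\theta Q.
\end{equation}
It follows that
\begin{equation}\label{divest}
\norm{E_*\epsilon\partial_tu+Lu}_4=\norm{(E_*-E)\epsilon\partial_tu+\epsilon F}_4\leq\theta Q.
\end{equation}

\subsection{The curl component}
The curl removes the singular term from the momentum equation. Namely, $\omega=\curl(rv)$ satisfies
\[
\partial_t\omega=\curl\bigl((\partial_tr)v-rv\cdot\nabla v\bigr),
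\]
and so $\norm{\partial_t\omega}_3\leq Q$ by \eqref{slow} and Lemma~\ref{Lprod}. Lemma~\ref{Linit} and \eqref{comp}, used with $t_1=0$, give $\norm\omega_4^\circ\leq C_\mu$. By \eqref{basic} and \eqref{SE},
\begin{equation}\label{curlest}
\norm{\curl(r_*v)}_4\leq\norm\omega_4+C_\mu\norm{(r-r_*)v}_5\leq C_\mu+\theta Q.
\end{equation}

\subsection{The time derivatives}
The function $u_n=Z_0^nu$ satisfies \eqref{bc} and
\[
E\partial_tu_n+\epsilon^{-1}Lu_n=F_n,\qquad
F_n=Z_0^nF-\sum_{l=0}^{n-1}\binom n{l+1}Z_0^l(\partial_tE)\,Z_0^{n-1-l}(Z_0u).
\]
Here one factor $\mu\epsilon$ has been moved from $Z_0^{l+1}E$ to $\partial_tu$. Since $\binom n{l+1}\leq n\binom{n-1}l$, the estimates \eqref{prod} and \eqref{slow} bound the sum in $L^2$ by $QnB_{n-1,4}\leq QB_{n,4}$. Hence $\norm{F_n}_{L^2}\leq QB_{n,4}$.

The boundary condition gives $\int_\Omega Lu_n\cdot u_n=0$, and $\norm{\partial_tE}_{L^\infty}\leq Q$ by \eqref{sob}. Therefore
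\[
\frac d{dt}\int_\Omega Eu_n\cdot u_n=\int_\Omega\bigl(2F_n+(\partial_tE)u_n\bigr)\cdot u_n\leq QB_{n,4}B_{n,5}.
\]
We integrate using \eqref{gain}, Lemma~\ref{Linit}, and the monotonicity of $B_{n,5}$ in $t$. As $\norm{E-E_*}_{L^\infty}\leq\theta Q$ by \eqref{sob} and \eqref{SE}, we obtain
\[
\norm{u_n}_{L^2}^2\les\int_\Omega E_*u_n\cdot u_n\leq(C+\theta Q)B_{n,5}^2.
\]
Thus
\begin{equation}\label{timeest}
[u]\leq1+[u]^2\leq C+\theta Q.
\end{equation}

\subsection{Proof of the main lemma}
\begin{proof}[Proof of Lemma~\ref{Lmain}]
Insert \eqref{divest}, \eqref{curlest}, and \eqref{timeest} into \eqref{red}, and add the bound for $S$ from \eqref{SE}. The result is
\[
\norm U_5\leq C_\mu+(\epsilon+K^{-1})Q,
\]
where $C_\mu$ does not depend on $M$, and neither constant depends on $\epsilon$, $K$, $J$, or $t_1$. Choose $M\geq C_\mu+1$ larger than the constant in Lemma~\ref{Linit}. Then choose $K$ and $\epsilon_0$ so that $(\epsilon_0+K^{-1})Q\leq1$.
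\end{proof}

This completes the proof of Theorem~\ref{T1}.

\section{The Mach limit}\label{sec8}

Let $\delta=\min\{\tau_0,1/(2R_2)\}$, with $R_2$ as in \eqref{final}.

\begin{Lemma}\label{Lup}
Let $G=\Omega$, or $G=\Omega_\rho$ with $\rho$ large. If the solutions from Theorem~\ref{T1} converge in $L^2([0,T_0]\times G)$, then they converge in $L^2([0,T_0],X(\delta,G))$.
\end{Lemma}

\begin{proof}
By weak lower semicontinuity, the limit inherits the bounds \eqref{final} with $k=i=0$. Let $f^\epsilon$ be the difference between $U^\epsilon$ and the limit. In the series
\[
\sum_{j=0}^\infty\frac{\delta^{(j-3)_+}}{(j-3)!}\norm{\partial_x^jf^\epsilon}_{L^2([0,T_0]\times G)},
\]
the $j$-th term is at most $C(j+1)^32^{-j}$. Each term tends to zero, since $\norm f_{H^j(G)}^2\leq C_{j,G}\norm f_{L^2(G)}\norm f_{H^{2j}(G)}$. Hence the sum tends to zero.
\end{proof}

As in \cite{JKL2}, the convergence at the Sobolev level is taken from \cite[Theorem~1.2]{A}, which we use in the following form. \emph{Let $a$ and $r$ be smooth positive functions of $(S,\epsilon p)$. Let $U^\epsilon$ be solutions of \eqref{equ}--\eqref{bc} in a smooth exterior domain which are bounded in $C([0,T_0],H^k(\Omega))$ for every $k$ and whose data satisfy \eqref{conv}. Then the solution $U^{\inc}$ of \eqref{inc} exists on $[0,T_0]$, and $U^\epsilon\to U^{\inc}$ in $L^2([0,T_0]\times\Omega_\rho)$ for every $\rho<\infty$.} This is the only place where we need $E$ to be independent of $\epsilon v$.

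\begin{proof}[Proof of Theorem~\ref{T2}]
Part (i) follows from Alazard's theorem and Lemma~\ref{Lup}. Passing to the limit in \eqref{final} shows that $U^{\inc}\in L^\infty([0,T_0],X(\delta,\Omega))$.

For (ii), note that $\dot u=(\dot p,\dot v)=\epsilon\partial_tu$ satisfies \eqref{bc} and
\[
E(\partial_t\dot u+v\cdot\nabla\dot u)+\epsilon^{-1}L\dot u=-(\partial_tE)(\dot u+\epsilon v\cdot\nabla u)-E\dot v\cdot\nabla u.
\]
By the uniform bounds, $z=\epsilon^2+\int_\Omega E\dot u\cdot\dot u$ obeys $|z'|\les z$. Since $Lu=-E(\dot u+\epsilon v\cdot\nabla u)$, we have $z\sim\epsilon^2+\norm{Lu}_{L^2}^2$, and so
\begin{equation}\label{two}
\epsilon+\norm{Lu^\epsilon(t)}_{L^2}\sim\epsilon+\norm{Lu_0^\epsilon}_{L^2},\qquad t\in[0,T_0].
\end{equation}
Both conditions in (ii) imply that $Lu_0^\epsilon\to0$ in $L^2$. For the first, this follows from \eqref{two} and $Lu^{\inc}=0$, and for the second by interpolation. We may therefore assume that $Lu_0^\epsilon\to0$. Then $\dive\bar v_0=0$, so $w_0=\bar v_0$, and $Lu^\epsilon\to0$ in $L^\infty([0,T_0],L^2)$.

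Let $\mathcal E^\epsilon=\int_\Omega(Eu^\epsilon\cdot u^\epsilon+|S^\epsilon|^2)$. From $(\partial_t+v\cdot\nabla)E=-\partial_yE\cdot E^{-1}Lu$ and $|\dive v|\leq|Lu|$, we get $|d\mathcal E^\epsilon/dt|\les\norm{Lu^\epsilon}_{L^2}\to0$. The system \eqref{inc} conserves $\mathcal E^{\inc}=\int_\Omega(r(S^{\inc},0)|v^{\inc}|^2+|S^{\inc}|^2)$. We expand the squares below and use (i) and the uniform bounds in the terms containing $U^{\inc}$. Together with \eqref{conv}, this yields
\begin{align*}
&\int_0^{T_0}\!\!\int_\Omega\Bigl(E(u^\epsilon-u^{\inc})\cdot(u^\epsilon-u^{\inc})+|S^\epsilon-S^{\inc}|^2\Bigr)\\
&\qquad=\int_0^{T_0}(\mathcal E^\epsilon-\mathcal E^{\inc})\,dt+o(1)
=T_0\int_\Omega a(S_0^\epsilon,\epsilon p_0^\epsilon)|p_0^\epsilon|^2+o(1).
\end{align*}
Thus $U^\epsilon\to U^{\inc}$ in $L^2([0,T_0]\times\Omega)$ if and only if $p_0^\epsilon\to0$ in $L^2(\Omega)$, and Lemma~\ref{Lup} gives (ii).
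\end{proof}

\end{document}
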